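\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\def\R{{\mathbb{R}}}
\def\Pmax{P_{\max}}
\def\Prob{P_{\mathrm{rob}}}
\def\Prgt{P_{\mathrm{regret}}}
\def\cost{\mathrm{cost}}
\def\osc{\mathrm{osc}}

\begin{document}

\title{Nearly Tight Approximation of Robust Global Minimum Cuts with Many Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Robust Global Minimum Cuts with Many Parameters}
\institute{}
\maketitle

\begin{abstract}
Let the edge costs of an $n$-vertex graph be affine in a parameter $\mu$ that ranges over a polytope with $t$ vertices. The robust (min-max) global minimum cut problem asks for a cut whose worst cost over all $\mu$ is smallest. It is polynomially solvable for fixed $t$, but for general $t$ the known approximation ratios are linear in $t$. We give a deterministic polynomial-time $O(\log\min\{n,t\})$-approximation, and an $O(\log n)$-approximation for min-max regret. Both hold for arbitrary symmetric submodular costs. They rest on a many-parameter version of Mader's theorem on pendant pairs. We also show that every constant ratio is NP-hard, and that the Exponential Time Hypothesis rules out ratio $o(\log L/\log\log L)$, where $L=\max\{n,t\}$, already for graphs. This determines the approximability up to a doubly logarithmic factor.
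\end{abstract}

\section{Introduction}\label{sec:intro}

The cost of disconnecting a network often depends on several quantities that are uncertain, or that somebody else controls. Let $G=(V,E)$ be an undirected graph with $n$ vertices. A \emph{cut} is a set $\emptyset\ne X\subsetneq V$, and $\delta(X)$ is the set of edges leaving it. In the parametric model studied by Aissi, McCormick and Queyranne~\cite{AMQ20}, edge $e$ has cost $c_\mu(e)=c^0(e)+\sum_{j=1}^d\mu_jc^j(e)$. The parameter $\mu$ lies in a polytope $M\subset\R^d$ on which all edge costs are nonnegative. They take $d$ to be a constant. In this paper $d$ is part of the input.

We work with a more general kind of cost. A set function $f$ is \emph{symmetric submodular} if $f(X)=f(V\setminus X)$ and $f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$ for all $X,Y\subseteq V$. We always assume $f(\emptyset)=0$, which implies $f\ge0$. We are given value oracles for integer-valued set functions $f^0,\dots,f^d$, and a nonempty rational polytope $M$ such that $f_\mu=f^0+\sum_j\mu_jf^j$ is symmetric submodular for every $\mu\in M$. Graphs are the case $f_\mu(X)=c_\mu(\delta(X))$, and hypergraphs of any rank are covered in the same way.

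Let $Z(\mu)$ be the minimum of $f_\mu$ over all cuts. The vertices $\mu^1,\dots,\mu^t$ of $M$ are called \emph{scenarios}, and we write $f_i=f_{\mu^i}$. Any list of $t$ symmetric submodular functions arises in this way from a simplex with $d=t-1$. We study two problems.

\begin{description}
\item[$\Prob(M)$] Find a cut $X$ that minimizes $\max_{\mu\in M}f_\mu(X)=\max_if_i(X)$.
\item[$\Prgt(M)$] Find a cut $X$ that minimizes the regret $\max_i\,(f_i(X)-Z(\mu^i))$.
\end{description}

For $\Prob$ the polytope may be given by its vertices or by inequalities, so $t$ may be exponentially large. For $\Prgt$ we assume that the scenarios are listed.

Problem $\Prob$ is a companion of the problem $\Pmax$ of~\cite{AMQ20}, which asks for $\max_{\mu\in M}Z(\mu)$. Both describe a game in which a defender chooses a reinforcement plan $\mu$ and an attacker chooses a cut. In $\Pmax$ the attacker sees the plan before choosing. In $\Prob$ the attacker must commit first. Problem $\Prob$ is also the basic problem of multicriteria cuts: after dividing each $f_i$ by a budget $b_i>0$, it asks for a cut that meets all the budgets at once.

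\subsection{Related works}

Table~\ref{tab:summary} lists the bounds discussed here and in Section~\ref{sec:results}.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||l|l|}\hline
 & Earlier work & This paper\\ \hline
Ratio for $\Prob$ & $t$ \cite{ABV09} & $O(\log\min\{n,t\})$\\
Ratio for $\Prgt$ & $t$ \cite{ABV09} & $O(\log n)$\\ \hline
Hardness if $\mathrm{P}\ne\mathrm{NP}$ & exact solution \cite{AZ06,ABV08} & every constant ratio\\
Hardness under ETH & & ratio $o(\log L/\log\log L)$\\ \hline
\end{tabular}
\medskip
\caption{Polynomial-time approximation when $t$ is part of the input, with $L=\max\{n,t\}$. The ratios hold for symmetric submodular costs. The hardness results hold for graphs, and for both problems.}\label{tab:summary}
\end{table}

For a single cost function, Mader~\cite{Mad72} proved that every graph has a \emph{pendant pair}: two vertices $u,v$ such that $\{v\}$ is a minimum cut separating them. Contracting such pairs gives the algorithms of Nagamochi and Ibaraki~\cite{NI92} and of Stoer and Wagner~\cite{SW97}. Queyranne~\cite{Q98} extended this method to symmetric submodular functions.

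For a fixed number of parameters, graphs are well understood. Armon and Zwick~\cite{AZ06} solve $\Prob$ in time $n^{O(t)}$, and Aissi, Bazgan and Vanderpooten~\cite{ABV08} show that $\Prgt$ is also polynomial for fixed $t$. The numbers of parametric and of Pareto-optimal cuts are then polynomial~\cite{AMMQ15,Kar16,BCX23}, and~\cite{AMQ20} gives fast algorithms for $\Pmax$ and for the next breakpoint of $Z$. For hypergraphs of unbounded rank and fixed $t$, Chandrasekaran, Chekuri and Zhu~\cite{CCZ26} give a randomized quasi-polynomial algorithm and a randomized approximation scheme for $\Prob$. All these algorithms have $t$ or $d$ in the exponent of their running time.

When $t$ is part of the input, both problems are strongly NP-hard in graphs~\cite{AZ06,ABV08}. Minimizing the average of the scenarios gives ratio $t$~\cite{ABV09}. For $\Prob$ in graphs, merging the scenarios into a constant number of groups and applying~\cite{AZ06} divides this ratio by a constant. We know of no earlier ratio $o(t)$, and of no earlier result that excludes constant ratios.

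More is known about problems with prescribed terminals. Kasperski and Zieli\'nski~\cite{KZ09} prove $\log^{1-\varepsilon}t$ hardness for robust shortest paths and robust $s$--$t$ cuts. Their bound does not carry over to global cuts, where a solution may ignore the terminals and isolate any cheap piece of the graph. Li, Xu and Zhang~\cite{LXZ24} obtain polylogarithmic ratios for robust shortest paths, using quasi-polynomial time on general graphs.

\subsection{Our results}\label{sec:results}

Logarithms are to base $2$ unless another base is shown. Polynomial time refers to $n$, $d$, the description of $M$ and the bit length of the function values.

\begin{theorem}\label{thm:alg}
For symmetric submodular costs, there are deterministic polynomial-time algorithms that approximate $\Prob$ within $O(\log\min\{n,t\})$ and $\Prgt$ within $O(\log n)$.
\end{theorem}

In particular, suppose that some cut meets $t$ given budgets. Then we find a cut that exceeds none of them by more than a factor $O(\log t)$. If $M$ is a simplex, as in~\cite{AMQ20}, the ratio is $O(\log(d+1))$.

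\begin{theorem}\label{thm:hard}
Consider $\Prob$ or $\Prgt$ on graphs with listed scenarios, and let $L=\max\{n,t\}$.
\begin{enumerate}
\item[(i)] Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm has a constant ratio.
\item[(ii)] Unless NP has quasi-polynomial algorithms, no polynomial-time algorithm has ratio $(\log L)^{1-\varepsilon}$ for a fixed $\varepsilon\in(0,1)$.
\item[(iii)] Under the Exponential Time Hypothesis (ETH), no algorithm has ratio $o(\log L/\log\log L)$, even in quasi-polynomial time.
\end{enumerate}
\end{theorem}

ETH is the assumption that 3-SAT on $N$ variables has no $2^{o(N)}$-time algorithm~\cite{IP01}.

\subsection{Relating $\Prob$ and $\Pmax$}\label{sec:relating}

The value of $\Pmax$ is a lower bound for $\Prob$, but it can be a poor one. Take a cycle with one scenario per edge, giving that edge cost $1$ and all other edges cost $0$. Then $\Prob$ has value $1$, while $\Pmax$ has value $2/n$.

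A local version of $\Pmax$ is much more useful. For distinct $u,v\in V$, let
\begin{equation}\label{eq:local}
\kappa(u,v)=\max_{\mu\in M}\ \min\{f_\mu(X): u\in X,\ v\notin X\}.
\end{equation}
This is the largest connectivity that the defender can create between $u$ and $v$. Our main structural result is the following.

\begin{theorem}\label{thm:mader}
Suppose that $n\ge 2$ and that $\kappa(u,v)\le\kappa$ for all pairs $u,v$. Then there is an element $w$ with
\[
f_\mu(\{w\})\le \kappa\cdot\min\{72\log n,\ 1024\log(25t)\}\qquad\text{for all }\mu\in M.
\]
\end{theorem}

The existence of pendant pairs gives, for each $\mu$ separately, an element of cost at most $\kappa$. Theorem~\ref{thm:mader} gives one element that is cheap for every $\mu$. The logarithm is necessary. Take the hypercube graph of dimension $k$, with one scenario per vertex that gives cost $1$ to the edges at that vertex and $0$ to the others. Every pair is separated by a coordinate cut, which costs $1$ in each scenario. Yet every vertex costs $k=\log n=\log t$ in its own scenario.

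The idea of the proof is easy to see in a special case. Suppose that every pair is separated by a cut that costs at most $\kappa$ in all scenarios simultaneously. Starting from $V$, repeatedly split the current set by such a cut and keep the smaller part. After at most $\log n$ steps one element is left, and it costs at most $\kappa\log n$. This is the halving behind Graham's bound for graphs that decompose along matching cuts~\cite{Gra70}. The hypothesis of Theorem~\ref{thm:mader} provides only fractional cuts, and in general no rounding of such a cut is cheap in all scenarios. We therefore carry out the halving on real-valued functions and never round them.

\section{Problems $\Prob(M)$ and $\Prgt(M)$}\label{sec:alg}

We treat both problems together. Each scenario has an \emph{offset} $\beta_i$ with $0\le\beta_i\le Z(\mu^i)$, and we minimize
\[
\cost(X)=\max_i\,(f_i(X)-\beta_i)\ \ge 0 .
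\]
For $\Prob$ all offsets are zero. For $\Prgt$ we take $\beta_i=Z(\mu^i)$, which can be computed by~\cite{Q98}.

For $x\in\R^V$, write $\{x>\theta\}$ for the set of elements on which $x$ exceeds $\theta$, and let $\osc(x)=\max x-\min x$. The symbols $\wedge$ and $\vee$ denote pointwise minimum and maximum, and $x^+=x\vee0$. The \emph{Lov\'asz extension} of a symmetric submodular function $f$ is
\[
\hat f(x)=\int_{-\infty}^{\infty}f(\{x>\theta\})\,d\theta .
\]
The properties we need are collected in the next lemma, which is proved in Appendix~\ref{app:lovasz}.

\begin{lemma}\label{lem:lovasz}
Let $f$ be symmetric submodular, $x,y\in\R^V$ and $c,\theta\in\R$.
\begin{enumerate}
\item[(a)] $\hat f(cx+\theta)=|c|\,\hat f(x)$ and $\hat f(x+y)\le\hat f(x)+\hat f(y)$.
\item[(b)] $\hat f(x)=\hat f(x\wedge\theta)+\hat f(x\vee\theta)$.
\item[(c)] If $p,q,r\in\R^V$ are nonnegative and $p\wedge q=0$, then
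\[\hat f(p\wedge r)+\hat f(q\wedge r)\le\hat f(r)+\hat f(p)+\hat f(q).\]
\end{enumerate}
\end{lemma}

We extend the objective to vectors by
\begin{equation}\label{eq:F}
F(x)=\max_i\big(\hat f_i(x)-\beta_i\,\osc(x)\big)=\max_i\int_{\min x}^{\max x}\big(f_i(\{x>\theta\})-\beta_i\big)\,d\theta .
\end{equation}
On the indicator vector of a cut $X$, the function $F$ equals $\cost(X)$. The integrand in~\eqref{eq:F} is nonnegative, because the sets in it are cuts. Together with Lemma~\ref{lem:lovasz}(a), this gives the following rules.
\begin{enumerate}
\item[(F1)] $F(cx+\theta)=|c|F(x)$. Replacing $x$ by $x\wedge\theta$ or $x\vee\theta$ does not increase $F$.
\item[(F2)] If $\osc(x+y)=\osc(x)+\osc(y)$, then $F(x+y)\le F(x)+F(y)$.
\item[(F3)] If $x_w$ exceeds all other entries of $x$ by at least $\eta$, then $\eta\cdot\cost(\{w\})\le F(x)$.
\end{enumerate}

A \emph{separator} for $(u,v)$ is a vector $x\in[0,1]^V$ with $x_u=1$ and $x_v=0$. Define
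\begin{equation}\label{eq:kappa}
\kappa(u,v)=\min\{F(x): x\text{ is a separator for }(u,v)\}.
\end{equation}
For zero offsets this agrees with~\eqref{eq:local}. Indeed, $\hat f_\mu(x)$ is convex in $x$ and affine in $\mu$, so the minimax theorem lets us exchange $\min_x$ and $\max_\mu$. For fixed $\mu$, the value $\hat f_\mu(x)$ is an average of the costs of cuts separating $u$ from $v$, so its minimum is attained at such a cut. The value~\eqref{eq:kappa} can be computed in polynomial time; see Appendix~\ref{app:compute}.

\subsection{A deterministic contraction algorithm}

The algorithm maintains a partition $\mathcal P$ of $V$. The \emph{contracted instance} has the classes of $\mathcal P$ as its elements, and it is obtained by restricting the functions to unions of classes. These restrictions are symmetric submodular, and the offsets remain valid for them. Algorithm~\ref{alg:contract} repeatedly merges the two classes that are hardest to separate.

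\begin{algorithm}[h]
\caption{Robust Contraction}\label{alg:contract}
\begin{algorithmic}[1]
\REQUIRE functions $f^0,\dots,f^d$ on $V$, a polytope $M$, and offsets
\ENSURE a cut of approximately minimum cost
\STATE let $\mathcal P$ be the partition into singletons, and let $\mathcal C\leftarrow\emptyset$
\WHILE{$|\mathcal P|>1$}
\STATE add every class of $\mathcal P$ to $\mathcal C$
\STATE compute $\kappa(u,v)$ in the contracted instance for all distinct $u,v\in\mathcal P$
\STATE merge a pair $u,v$ with the largest $\kappa(u,v)$
\ENDWHILE
\STATE return a member of $\mathcal C$ of minimum cost
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reduce}
Suppose that each contracted instance met by Algorithm~\ref{alg:contract} has an element $w$ with $\cost(\{w\})\le\rho\max_{u,v}\kappa(u,v)$. Then the algorithm is a $\rho$-approximation.
\end{lemma}
\begin{proof}
Let $X$ be an optimal cut. Everything is eventually merged, so there is a first iteration that merges classes $u,v$ lying on opposite sides of $X$. At the start of that iteration $X$ is a union of classes. Hence $X$ or its complement is a separator for $(u,v)$, and $\kappa(u,v)\le\cost(X)$. The pair $u,v$ maximizes $\kappa$, so some class has cost at most $\rho\cdot\cost(X)$. This class belongs to $\mathcal C$. \qed
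\end{proof}

It remains to find a cheap element. In the next two subsections we assume that $n\ge2$ and that
\begin{equation}\label{eq:hyp}
\text{every pair $(u,v)$ has a separator $x$ with $F(x)\le1$.}
\end{equation}
The general case follows by dividing all costs and offsets by any number larger than $\max\kappa(u,v)$, and letting that number tend to $\max\kappa(u,v)$. The procedures in these subsections serve only to prove existence. The algorithm does not run them.

\subsection{A bound in the number of elements}

Rule (F2) is restricted because of the offsets. We first find a set $W$ that will allow us to apply it. A \emph{bump} is a vector $\psi$ with $\min\psi=0$, $\max\psi=1$ and $F(\psi)\le3$. Bumps exist by~\eqref{eq:hyp}. Fix a bump $\psi$ whose support $S=\{\psi>0\}$ is as small as possible, and let $W=V\setminus S$. Both sets are nonempty.

\begin{lemma}\label{lem:both}
Any two distinct elements $u,v\in S$ have a separator $y$ with $F(y)\le3$ that takes both values $0$ and $1$ on $W$.
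\end{lemma}
\begin{proof}
Let $x$ be a separator for $(u,v)$ with $F(x)\le1$. Let $a$ and $b$ be the minimum and the maximum of $x$ on $W$.

If $b\le2/3$, then by (F1) the vector $(x-b)^+/(1-b)$ is a bump, and its support lies in $S\setminus\{v\}$. If $a\ge1/3$, then $(a-x)^+/a$ is a bump with support in $S\setminus\{u\}$. Both contradict the choice of $\psi$. Hence $b-a>1/3$, and
\[
y=\big(((x\vee a)\wedge b)-a\big)/(b-a)
\]
has the required properties, again by (F1). \qed
\end{proof}

\begin{proposition}\label{prop:n}
Under~\eqref{eq:hyp}, and for any valid offsets, some element $w$ has $\cost(\{w\})\le72\log n$.
\end{proposition}
\begin{proof}
Let $\eta=1/8$, $J=\lfloor\log_{4/3}n\rfloor$ and $D=(J+2)\eta$. For a nonnegative vector $\varphi\neq0$, define
\[
R(\varphi)=\sum_{w:\,\varphi_w>0}4^{\varphi_w-\max\varphi}\ \ge1 .
\]
This is a soft count of the elements near the top of $\varphi$. Starting with $\varphi=D\psi$, we modify $\varphi$ in steps. After $j$ steps it will be nonnegative and nonzero, vanish on $W$, and satisfy
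\begin{equation}\label{eq:inv}
\max\varphi\ge D-j\eta,\qquad F(\varphi)\le3D+3j,\qquad R(\varphi)\le(3/4)^jn .
\end{equation}
The last inequality forces $j\le J$, and then the first gives $\max\varphi\ge2\eta$.

Let $u$ and $v$ carry the largest and the second largest entries of $\varphi$. If $\varphi_u-\varphi_v\ge\eta$, we stop. Otherwise $\varphi_v>0$, so $u,v\in S$. Take $y$ from Lemma~\ref{lem:both} and set
\[
\bar\varphi=\varphi\wedge\varphi_v,\qquad \varphi'=(\bar\varphi-(1-y))^+,\qquad\varphi''=(\bar\varphi-y)^+ .
\]
Both $\varphi'$ and $\varphi''$ vanish on $W$. Both have maximum $\varphi_v>\varphi_u-\eta$, attained at $u$ and at $v$ respectively.

The vector $\bar\varphi-y$ has maximum $\varphi_v$. Its minimum is $-1$, attained at an element of $W$ where $y=1$. So its oscillation is $\osc(\bar\varphi)+\osc(y)$, and (F1) and (F2) give $F(\varphi'')\le F(\varphi)+3$. The same argument with $1-y$ gives $F(\varphi')\le F(\varphi)+3$.

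By convexity, $4^{-s}+4^{-(1-s)}\le5/4$ for $s\in[0,1]$. The supports of $\varphi'$ and $\varphi''$ lie in that of $\varphi$, so comparing the sums term by term gives
\[
R(\varphi')+R(\varphi'')\le\tfrac54\cdot4^{\eta}R(\varphi)\le\tfrac32R(\varphi).
\]
We replace $\varphi$ by whichever of $\varphi',\varphi''$ has the smaller $R$. This preserves~\eqref{eq:inv}.

The procedure stops after at most $J$ steps. At that point (F3) gives
\[
\cost(\{u\})\le(3D+3J)/\eta=27J+6\le72\log n .
\]
\qed
\end{proof}

\subsection{A bound in the number of scenarios}

Now let all offsets be zero, so that $F=\max_i\hat f_i$. In the last proof every step added to the cost, and $n$ may be far larger than $t$. To obtain a bound independent of $n$, we use the fact that a split also divides the cost accumulated so far between the two parts. We keep track of this with an exponential potential, a standard device from vector balancing~\cite{Spe77}.

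Set
\[
\omega=16,\qquad \eta=1/32,\qquad\lambda=2^{1/32},\qquad\text{so that }\ \omega^\eta=\lambda^4=2^{1/8}.
\]
In this subsection $\varphi$ denotes a vector with $\max\varphi=0$. For $s\in\R$, let
\[
B_i^\varphi(s)=\hat f_i((\varphi+s)^+)=\int_{-s}^{\infty}f_i(\{\varphi>\theta\})\,d\theta .
\]
This is the cost in scenario $i$ of the part of $\varphi$ within depth $s$ of the top. It is bounded and nondecreasing in $s$, and it is zero for $s\le0$. We use two potentials:
\[
R(\varphi)=\sum_{w\in V}\omega^{\varphi_w}\ \ge1,\qquad
\Psi(\varphi)=\sum_{i=1}^t\int_0^\infty\omega^{-s}\big(\lambda^{B_i^\varphi(s)}-1\big)\,ds .
\]

\begin{lemma}\label{lem:split}
Suppose that the second largest entry of $\varphi$ exceeds $-\eta$. Then there are vectors $\varphi',\varphi''$ with maximum $0$ such that
\[
R(\varphi')+R(\varphi'')\le1.3\,R(\varphi),\qquad
\Psi(\varphi')+\Psi(\varphi'')\le1.3\max\{\Psi(\varphi),3t\}.
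\]
\end{lemma}
\begin{proof}
Let $u,v$ carry the two largest entries, with $\varphi_u=0$. First level the top by setting $\bar\varphi=(\varphi\wedge\varphi_v)-\varphi_v$. Then $\max\bar\varphi=\bar\varphi_u=\bar\varphi_v=0$. Since $\bar\varphi\le\varphi+\eta$ and $B_i^{\bar\varphi}(s)\le B_i^\varphi(s+\eta)$, we have
\begin{equation}\label{eq:level}
R(\bar\varphi)\le\omega^\eta R(\varphi),\qquad\Psi(\bar\varphi)\le\omega^\eta\Psi(\varphi).
\end{equation}

Take a separator $x$ for $(u,v)$ with $F(x)\le1$, and let $p=(2x-1)^+$ and $q=(1-2x)^+$. These vectors lie in $[0,1]^V$, have disjoint supports, and satisfy $p_u=q_v=1$. By Lemma~\ref{lem:lovasz}(a) and (b),
\[
\hat f_i(p)+\hat f_i(q)=2\hat f_i(x)\le2\qquad\text{for all }i.
\]
Define
\[
\varphi'=\bar\varphi-1+p,\qquad\varphi''=\bar\varphi-1+q .
\]
Both have maximum $0$. At each element one of $p,q$ vanishes, so
\[
R(\varphi')+R(\varphi'')\le(1+1/\omega)R(\bar\varphi)\le\tfrac{17}{16}\,2^{1/8}R(\varphi)\le1.3\,R(\varphi).
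\]

To bound $\Psi$, fix $i$ and $s\ge0$. Put
\[
a=(\bar\varphi+s)^+,\qquad r=1-(a\wedge1),\qquad b=B_i^{\bar\varphi}(s),\qquad b^-=B_i^{\bar\varphi}(s-1).
\]
Then $\hat f_i(a)=b$ and $\hat f_i((a-1)^+)=b^-$, so Lemma~\ref{lem:lovasz}(a) and (b) give $\hat f_i(r)=b-b^-$. Considering separately the elements with $a\ge1$ and with $a<1$, one checks that
\[
(\varphi'+s)^+=(a-1+p)^+=(a-1)^++p-(p\wedge r).
\]
The same identity holds for $\varphi''$ and $q$. Write $\xi'=\hat f_i(p\wedge r)$ and $\xi''=\hat f_i(q\wedge r)$. Lemma~\ref{lem:lovasz}(a) and (c) give
\[
B_i^{\varphi'}(s)\le b^-+2+\xi',\qquad B_i^{\varphi''}(s)\le b^-+2+\xi'',\qquad\xi'+\xi''\le b-b^-+2 .
\]
Since $\xi',\xi''\ge0$, we have $\lambda^{\xi'}+\lambda^{\xi''}\le\lambda^{\xi'+\xi''}+1$. Therefore
\[
\lambda^{B_i^{\varphi'}(s)}+\lambda^{B_i^{\varphi''}(s)}\le\lambda^{b^-+2}\big(\lambda^{b-b^-+2}+1\big)\le\lambda^4\big(\lambda^{b}+\lambda^{b^-}\big).
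\]
Subtract $2$, multiply by $\omega^{-s}$, integrate over $s\ge0$, and sum over $i$. The terms $\lambda^b-1$ add up to $\Psi(\bar\varphi)$, and the terms $\lambda^{b^-}-1$ add up to $\Psi(\bar\varphi)/\omega$. With~\eqref{eq:level} we obtain
\begin{align*}
\Psi(\varphi')+\Psi(\varphi'')&\le\lambda^4\Big(1+\frac1\omega\Big)\Psi(\bar\varphi)+\frac{2(\lambda^4-1)}{\ln\omega}\,t\\
&\le1.27\,\Psi(\varphi)+0.07\,t\ \le\ 1.3\max\{\Psi(\varphi),3t\}.
\end{align*}
\qed
\end{proof}

\begin{proposition}\label{prop:t}
Under~\eqref{eq:hyp}, and with zero offsets, some element $w$ has $\cost(\{w\})\le1024\log(25t)$.
\end{proposition}
\begin{proof}
Start with $\varphi=0$, for which $\Psi=0$. As long as Lemma~\ref{lem:split} applies, replace $\varphi$ by $\varphi'$ or $\varphi''$, according to the following rule.
\begin{itemize}
\item If $\Psi(\varphi)\le6t$, take the vector with the smaller $R$. Then $R$ is multiplied by at most $0.65$, and $\max\{\Psi,3t\}$ by at most $1.3$.
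\item If $\Psi(\varphi)>6t$, take the vector with the smaller $\Psi$. Then $\max\{\Psi,3t\}$ is multiplied by at most $0.65$, and $R$ by at most $1.3$.
\end{itemize}
It follows that $\Psi\le7.8t$ throughout. The product $R\cdot\max\{\Psi,3t\}$ is multiplied by at most $0.845$ in every step, and it is never below $3t$. So the procedure stops.

At the end, one element $w$ has $\varphi_w=0$, and all other entries are at most $-\eta$. Hence $B_i^\varphi(s)\ge\eta f_i(\{w\})$ for all $i$ and all $s\ge\eta$, and
\[
7.8t\ \ge\ \Psi(\varphi)\ \ge\ \big(\lambda^{\eta f_i(\{w\})}-1\big)\,\frac{\omega^{-\eta}}{\ln\omega}.
\]
As $\omega^\eta\ln\omega<3.03$, this gives $\lambda^{\eta f_i(\{w\})}\le25t$. Finally, $\lambda^\eta=2^{1/1024}$. \qed
\end{proof}

Propositions~\ref{prop:n} and~\ref{prop:t} prove Theorem~\ref{thm:mader}. They apply to every contracted instance, so by Lemma~\ref{lem:reduce} Algorithm~\ref{alg:contract} has the ratios stated in Theorem~\ref{thm:alg}. The algorithm computes $O(n^3)$ values~\eqref{eq:kappa} and $O(n)$ costs of candidate cuts, each in polynomial time. This proves Theorem~\ref{thm:alg}.

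\section{Hardness of approximation}\label{sec:hard}

We derive Theorem~\ref{thm:hard} from the following reduction.

\begin{proposition}\label{prop:red}
Let $k\ge2$, and let a 3-CNF formula on $N\ge4k$ variables be given. In time $N^{O(k)}$ one can construct a graph and a list of scenarios with edge costs in $\{0,1,k\}$, such that:
\begin{itemize}
\item if the formula is satisfiable, some cut costs at most $1$ in every scenario;
\item otherwise, every cut costs at least $k$ in some scenario;
\item every scenario has minimum cut value $0$.
\end{itemize}
\end{proposition}

The vertices will be Boolean functions, and an assignment $\sigma$ will correspond to the cut $\{h:h(\sigma)=1\}$. This is the encoding used in the long code~\cite{BGS98}, restricted here to functions with small decision trees. Like the combinatorial gap theorem of Barto and Kozik~\cite{BK22}, the proof does not use the PCP theorem. The particular difficulty with global cuts is that nothing forces a cut to separate any prescribed vertices. So we must extract an assignment from an arbitrary cheap cut, wherever in the graph it lies.

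\subsection{The construction}

A \emph{tree} is a decision tree over the $N$ variables with at most $8k$ leaves, each labelled $0$ or $1$, in which no variable occurs twice on a path. A tree $T$ computes a function $h_T:\{0,1\}^N\to\{0,1\}$. We identify each leaf with the subcube of inputs that reach it, so the leaves of $T$ partition $\{0,1\}^N$. The graph is the complete graph on
\[
V=\{h_T:T\text{ is a tree}\}.
\]
Different trees that compute the same function give the same vertex.

If $T$ has at least two leaves and $A$ is one of them, let $T-A$ be the tree obtained by deleting $A$ and replacing its parent by the sibling subtree. The functions $h_T$ and $h_{T-A}$ agree outside $A$.

A \emph{probe} is a pair $(T,A)$ where $A$ is a leaf of $T$. Its \emph{edge} joins $h_T$ to the function obtained by flipping the label of $A$. The two ends of this edge differ exactly on $A$.

Let $Y$ be a set of at most three variables. To \emph{refine} $(T,A)$ by $Y$, replace the leaf $A$ by the complete decision tree, in a fixed order, on those variables of $Y$ that are not already fixed on $A$. This creates between one and eight new leaves, which partition $A$. A \emph{$Y$-successor} of $(T,A)$ is a probe $(T',A')$, where $T'$ is this refinement with any labels on the new leaves, and $A'$ is a new leaf.

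A \emph{descent of length $\ell$}, for $0\le\ell\le k-1$, starts with a probe $(T_0,A_0)$ whose tree has at most $k$ leaves. For each $j=1,\dots,\ell$, it specifies a set $Y_j$ and two $Y_j$-successors $(T_j,A_j)$ and $(T'_j,A'_j)$ of $(T_{j-1},A_{j-1})$, with $A_j\ne A'_j$. All these trees have at most $k+7(k-1)<8k$ leaves. The subcubes $A'_1,\dots,A'_\ell,A_\ell$ are pairwise disjoint.

There are three kinds of scenario. Edges that are not mentioned have cost $0$.
\begin{enumerate}
\item[(S1)] For each tree $T$ with at least two leaves: cost $1$ on the edge $\{h_T,h_{T-A}\}$ for every leaf $A$ with $h_{T-A}\ne h_T$.
\item[(S2)] For each descent of length $k-1$: cost $1$ on the edges of the $k$ probes $(T'_1,A'_1),\dots,(T'_{k-1},A'_{k-1})$ and $(T_{k-1},A_{k-1})$.
\item[(S3)] For each probe $(T,A)$ such that some clause is false on all of $A$: cost $k$ on its edge.
\end{enumerate}
In a scenario of kind (S1) or (S2), the ends of the listed edges differ on nonempty, pairwise disjoint sets of inputs. In particular, the listed edges are distinct.

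There are $N^{O(k)}$ trees. Each step of a descent has $O(N^3)$ choices, so there are $N^{O(k)}$ scenarios. Two trees compute the same function exactly when any two intersecting leaves, one from each tree, have the same label. Hence the construction takes time $N^{O(k)}$.

Each scenario has at most $8k$ edges of positive cost. The constants and the literals already give $2N+2\ge8k+2$ vertices. So these edges do not connect the graph, and every scenario has minimum cut value $0$.

\subsection{Analysis}

\begin{lemma}\label{lem:complete}
If $\sigma$ satisfies the formula, then $X=\{h\in V:h(\sigma)=1\}$ is a cut that costs at most $1$ in every scenario.
\end{lemma}
\begin{proof}
The set $X$ separates the two constant functions, so it is a cut. An edge lies in $\delta(X)$ exactly when its ends differ at $\sigma$. By disjointness, this happens for at most one edge of a scenario of kind (S1) or (S2). It never happens in (S3), because $\sigma$ falsifies no clause. \qed
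\end{proof}

For the converse, let $X$ be a cut that costs less than $k$ in every scenario. By passing to the complement, assume that the constant function $0$ is not in $X$. Call a probe \emph{live} if its edge lies in $\delta(X)$.

\begin{lemma}\label{lem:small}
There is a live probe whose tree has fewer than $k$ leaves.
\end{lemma}
\begin{proof}
Among the trees with $h_T\in X$, choose one with the smallest number $m$ of leaves. If $m\ge2$, then $h_{T-A}\notin X$ for every leaf $A$. So $X$ costs $m$ in the scenario (S1) of $T$, and $m<k$. If $m=1$, then $m<k$ as well.

Now change the labels of $T$ to $0$, one leaf at a time. This leads from a vertex in $X$ to a vertex outside $X$, so one of the changes is the edge of a live probe. \qed
\end{proof}

Call a live probe \emph{stable} if, for every set $Y$ of at most three variables, all its live $Y$-successors have the same distinguished leaf, viewed as a subcube.

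\begin{lemma}\label{lem:stable}
There is a stable probe whose tree has at most $k+7(k-2)$ leaves.
\end{lemma}
\begin{proof}
Start a descent at the probe of Lemma~\ref{lem:small}. If the current probe $(T_j,A_j)$ is not stable, then for some $Y$ it has two live $Y$-successors with different leaves, and we use them to extend the descent. If the descent reached length $k-1$, then $X$ would cost $k$ in the corresponding scenario (S2). So a stable probe is reached after at most $k-2$ steps. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
The formula is satisfiable.
\end{lemma}
\begin{proof}
Let $(T,A)$ be the probe of Lemma~\ref{lem:stable}. Refine it by a set $Y$ of at most three variables. Each labelling of the new leaves gives a vertex of the graph. Regard membership of this vertex in $X$ as a Boolean function $G_Y$ of the labels.

The two constant labellings give the two ends of the edge of $(T,A)$, so $G_Y$ is not constant. It depends on the label of a new leaf exactly when that leaf is the distinguished leaf of a live $Y$-successor. By stability there is exactly one such leaf, which we call $A_Y$.

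Let $z\in Y$. We claim that $A_Y\subseteq A_{\{z\}}$. The refinement by $Y$ is finer than the refinement by $\{z\}$, so otherwise $A_Y$ is disjoint from $A_{\{z\}}$. Take two vertices from the refinement by $\{z\}$ that differ exactly on $A_{\{z\}}$. They lie on opposite sides of $X$. They also arise from labellings of the refinement by $Y$ that agree on $A_Y$. This contradicts the fact that $G_Y$ depends only on the label of $A_Y$, and the claim follows.

The variable $z$ is constant on $A_{\{z\}}$; let $\sigma(z)$ be its value there. Consider a clause, and let $Y$ be its set of variables. By the claim, every input in $A_Y$ agrees with $\sigma$ on $Y$. If $\sigma$ falsified the clause, then the clause would be false on all of $A_Y$. A live successor with leaf $A_Y$ would then make $X$ cost $k$ in a scenario (S3). So $\sigma$ satisfies every clause. \qed
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} complete the proof of Proposition~\ref{prop:red}.

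\begin{proof}[of Theorem~\ref{thm:hard}]
In the instances of Proposition~\ref{prop:red} all minimum cut values are zero, so $\Prob$ and $\Prgt$ coincide. An algorithm with ratio below $k$ on these instances decides satisfiability. We have $L\ge2N$ and $\log L=O(k\log N)$. The choices of $k$ below satisfy $N\ge4k$ for large $N$.

For (i), take $k$ to be a constant larger than the ratio.

For (ii), take $k=\lceil(\log N)^{1/\varepsilon}\rceil$. The reduction takes quasi-polynomial time, and $\log L=O(k^{1+\varepsilon})$. Hence $(\log L)^{1-\varepsilon}=O(k^{1-\varepsilon^2})$, which is below $k$ for large $N$.

For (iii), suppose that the algorithm runs in time $2^{O((\log L)^C)}$ with $C\ge1$, and take $k=\lceil N^{1/(2C)}\rceil$. Then $\log L=O(k\log k)$, so a ratio $o(\log L/\log\log L)$ is $o(k)$. Satisfiability would be decided in time $2^{O(\sqrt N\log^CN)}$, contrary to ETH. \qed
\end{proof}

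\section{Conclusion}

Contraction of highly connected pairs remains effective when the number of parameters is unbounded. The local version of $\Pmax$ identifies the pair to contract, and the loss is only logarithmic. Theorem~\ref{thm:hard} shows that, under ETH, no efficient algorithm can do much better.

Three questions remain. The first is to close the $\log\log$ gap between Theorems~\ref{thm:alg} and~\ref{thm:hard}. The hypercube example shows that this cannot be done by strengthening Theorem~\ref{thm:mader}. The second is whether $\Prgt$ also has an $O(\log t)$-approximation; our proof of Lemma~\ref{lem:split} needs zero offsets. The third concerns speed. Algorithm~\ref{alg:contract} solves many linear programs and is only weakly polynomial, and we did not try to optimize its constants. It would be valuable to find the pairs by a combinatorial ordering, as in~\cite{NI92,SW97,Q98}.

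\appendix
\section{Appendix}

\subsection{The Lov\'asz extension}\label{app:lovasz}

We use the following theorem of Edmonds and Lov\'asz~\cite{Lov83}. Let $f$ be submodular with $f(\emptyset)=f(V)=0$. For an ordering $v_1,\dots,v_n$ of $V$, the \emph{greedy vector} has entries $y_{v_j}=f(\{v_1,\dots,v_j\})-f(\{v_1,\dots,v_{j-1}\})$. Then $\hat f(x)$ is the maximum of $y\cdot x$ over all greedy vectors $y$. The maximum is attained by any ordering that sorts $x$ in nonincreasing order.

\begin{proof}[of Lemma~\ref{lem:lovasz}]
By this theorem $\hat f$ is subadditive. Invariance under adding constants, and homogeneity for $c\ge0$, follow from the integral. The symmetry of $f$ gives $\hat f(-x)=\hat f(x)$. This proves (a). Part (b) follows by splitting the integral at $\theta$.

For (c), let $P,Q,U\subseteq V$ with $P\cap Q=\emptyset$. Then $(U\cup P)\cap Q=U\cap Q$. Submodularity and $f\ge0$ give
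\[
f(U\cap P)+f(U\cup P)\le f(U)+f(P),\qquad f(U\cap Q)\le f(U\cup P)+f(Q).
\]
Adding these, $f(U\cap P)+f(U\cap Q)\le f(U)+f(P)+f(Q)$. Apply this to $P=\{p>\theta\}$, $Q=\{q>\theta\}$ and $U=\{r>\theta\}$, and integrate over $\theta\ge0$. Negative values of $\theta$ contribute nothing, since all the level sets then equal $V$. \qed
\end{proof}

\subsection{Computing $\kappa(u,v)$}\label{app:compute}

Separators have oscillation $1$. So~\eqref{eq:kappa} is the linear program that minimizes $z$ over all separators $x$, subject to $y\cdot x-\beta_i\le z$ for every scenario $i$ and every greedy vector $y$ of $f_i$. Each constraint has polynomial encoding length. For graphs with listed scenarios there is also a formulation of polynomial size, since $\hat f_i(x)=\sum_{ab\in E}c_{\mu^i}(ab)\,|x_a-x_b|$.

In general, a most violated constraint at $(x,z)$ is found as follows. Sort $x$, and evaluate $f^0,\dots,f^d$ on the prefixes of this ordering. This gives the maximizing greedy vector of $f_\mu$ as an explicit affine function of $\mu$. If the scenarios are listed, try each of them. If $M$ is given by inequalities, the offsets are zero, and we find a vertex of $M$ that maximizes the affine function $\mu\mapsto\hat f_\mu(x)$ by linear programming.

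A linear program whose constraints have polynomial encoding length, and can be separated in polynomial time, can be solved exactly in polynomial time~\cite{GLS88}. This computes $\kappa(u,v)$. Evaluating $\cost(X)$ is the same maximization over scenarios, applied to the indicator vector of $X$.

\end{document}
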